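\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[Failure of the vanishing viscosity limit at a cold wall]
{Failure of the vanishing viscosity limit for an ideal gas at a cold no-slip wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider circularly symmetric solutions of the unforced Navier--Stokes equations for a heat-conducting ideal gas in an annulus, with homogeneous Dirichlet conditions for the velocity and the temperature. We prove that they never converge to a classical Euler flow of positive density and temperature as the viscosity vanishes, even weakly and even for a short time. Every solution loses its energy on a time scale independent of the viscosity. The drag and the viscous dissipation of a rotating flow do not tend to zero, and for a steady vortex a fixed fraction of the mass collects in an exponentially thin layer on the wall.
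\end{abstract}

\maketitle

\noindent For an incompressible fluid, Kelliher \cite{Ke} showed that the vanishing viscosity limit is equivalent to the formation of a particular vortex sheet on the boundary, and Kato \cite{Ka} showed that it is equivalent to the vanishing of the dissipation. Criteria of Kato's type are also known for compressible fluids. The question behind these results is whether the conditions can fail: can a smooth no-slip wall, with no help from a body force, keep a viscous flow away from the smooth Euler flow that has the same initial data?

We show that it can, for the full compressible Navier--Stokes equations with constant coefficients and homogeneous Dirichlet conditions. The domain and the boundary conditions are fixed, and the solutions are global, strong, and unique. The limit fails for \emph{every} circularly symmetric Euler flow of positive density and temperature (Theorem~\ref{T:Failure}). The energy decays at a rate independent of the viscosity, and there is anomalous drag and dissipation for fixed smooth data (Theorem~\ref{T:Decay} and Corollary~\ref{C:Drag}). Mass accumulates on the boundary (Theorem~\ref{T:Mass}). The mechanism uses both compressibility and the cold wall, and it does not settle the incompressible problem.

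\section{Introduction}\label{S:Intro}

\noindent Let $\Omega=\{1<r<R\}$ be an annulus in $\R^2$, with boundary $\Gamma$ and polar unit vectors $\mathbf e_r$, $\mathbf e_\phi$. Fix constants $c_v>0$, $\kappa>0$, and $0<\mu\le1$. An ideal gas of density $\rho$, velocity $\bu$, and temperature $\theta$ has pressure $p=\rho\theta$ and energy per unit mass $E=c_v\theta+|\bu|^2/2$. For $\nu>0$ its motion is governed by
\begin{align*}
(NS)\quad\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho\bu)=0,\\
\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla p=\nu\dv S,\\
\partial_t(\rho E)+\dv((\rho E+p)\bu)=\nu\dv(S\bu+\kappa\nabla\theta),\\
\bu=0\text{ and }\theta=0\text{ on }\Gamma,
\end{array}\right.
\end{align*}
where
\[
S=\mu(\nabla\bu+(\nabla\bu)^T)+(1-2\mu)(\dv\bu)\,\mathrm{Id}.
\]
The shear viscosity is $\mu\nu$, the bulk viscosity is $(1-\mu)\nu$, and the heat conductivity is $\kappa\nu$, so the Prandtl number is arbitrary but fixed. In particular, $S:\nabla\bu\ge0$. These boundary conditions are used, for instance, in the well-posedness theory of Cho and Kim \cite{CK}. We write $(EE)$ for the Euler equations, that is, the same three conservation laws with $\nu=0$ and the boundary condition $\bu\cdot\mathbf n=0$.

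All flows in this paper are circularly symmetric. This means that
\[
\bu=-u\,\mathbf e_r+w\,\mathbf e_\phi
\]
and that $\rho,u,w,\theta$ depend only on $r$ and $t$. Note that $u$ is the \emph{inward} velocity. We write $\ell=rw$ for the angular momentum per unit mass and $\omega=r^{-1}\partial_r\ell$ for the vorticity. Integrals over $\Omega$ are divided by $2\pi$, so $\int_\Omega f=\int_1^Rf\,r\,dr$. The area, mass, and energy are
\[
V=\frac{R^2-1}2,\qquad M=\int_\Omega\rho,\qquad \En(t)=\int_\Omega\rho E,\qquad \En_0=\En(0).
\]

We call symmetric initial data \emph{admissible} if
\[
\rho^0\in H^1(\Omega),\quad \min\rho^0>0,\qquad \bu^0,\theta^0\in H^1_0(\Omega),\quad\theta^0\ge0.
\]
By Lemma~\ref{L:Existence}, admissible data of any size generate a unique global strong solution to $(NS)$, and these are the solutions we consider. Their mass is constant and their energy is nonincreasing. Unless we say otherwise, $C$ denotes a constant depending only on $R$, $c_v$, $\kappa$, and $\mu$.

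Section~\ref{S:Failure} contains the basic inequality and the proof that the limit fails. Section~\ref{S:Remarks} discusses the mechanism, its limitations, and earlier work. Section~\ref{S:Decay} treats energy, drag, and dissipation, and Section~\ref{S:Vortex} treats steady vortices. The identities that we use, and the existence of solutions, are proved in Section~\ref{S:Lemmas}.

\section{Failure of the vanishing viscosity limit}\label{S:Failure}

\noindent Let $T>0$ and let $(\ol\rho,\ol\bu,\ol\theta)$ in $C^1([0,T]\times\ol\Omega)$ be a symmetric solution to $(EE)$ with $\ol\rho,\ol\theta>0$ on $[0,T]\times\ol\Omega$. For each $\nu$, let $(\rho,\bu,\theta)$ be a solution to $(NS)$ with admissible data such that
\begin{align}\label{e:Data}
(\rho^0_\nu,\rho^0_\nu\bu^0_\nu,\rho^0_\nu E^0_\nu)\to
(\ol\rho^0,\ol\rho^0\ol\bu^0,\ol\rho^0\ol E^0)\quad\text{in }L^1(\Omega)\text{ as }\nu\to0.
\end{align}
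For example, one can keep the density $\ol\rho^0$ and cut off $\ol\bu^0$ and $\ol\theta^0$ in a layer of any width that tends to zero. The weak and strong forms of the vanishing viscosity limit are
\begin{align*}
(A)&\qquad(\rho,\rho\bu,p)\to(\ol\rho,\ol\rho\,\ol\bu,\ol p)\text{ as distributions on }(0,T)\times\Omega,\\
(B)&\qquad(\rho,\rho\bu,\rho E)\to(\ol\rho,\ol\rho\,\ol\bu,\ol\rho\ol E)\text{ in }L^\infty([0,T];L^1(\Omega)).
\end{align*}
Condition $(B)$ implies $(A)$, by almost everywhere convergence along subsequences and the bound $0\le c_vp\le\rho E$.

\begin{theorem}\label{T:Failure}
There is no sequence $\nu\to0$ along which $(A)$ or $(B)$ holds.
\end{theorem}

The reason is that the wall cannot push on the gas unless mass collects on it. To state this precisely, let
\begin{align}\label{e:Impulse}
\sigma=\nu\dv\bu-p,\qquad I(t)=-\int_0^t\sigma\big|_{r=R}\,ds,\qquad
m_\delta(t)=\int_{\{R-\delta<r<R\}}\rho(t).
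\end{align}
Thus $I$ is the normal impulse per unit length received by the outer wall, and $m_\delta$ is the mass within distance $\delta$ of that wall.

\begin{theorem}\label{T:Wall}
For every $\nu>0$, every solution to $(NS)$, every $t\ge0$, and every $\delta$ in $(0,R-1]$,
\begin{align}\label{e:Wall}
I(t)\le C\sqrt{\En_0\,m_\delta(t)}+\nu\log\frac{R-1}\delta.
\end{align}
\end{theorem}

\begin{proof}
If $\En_0=0$ then $\bu$, $\theta$, and $I$ vanish, so assume that $\En_0>0$. We use the mass coordinate measured from the outer wall,
\[
x=\int_r^R\rho\,r'\,dr'\in[0,M],
\]
and set
\[
v=\frac1\rho,\qquad y=\int_0^xv\,dx'=\frac{R^2-r^2}2,\qquad K=\kappa\theta+\frac{u^2+\mu w^2}2.
\]
Subscripts $x$ and $t$ denote derivatives in the variables $(x,t)$, and an unmarked integral is taken over $[0,M]$ in $x$. By Lemma~\ref{L:Lagrangian},
\begin{align}\label{e:Three}
\nu v_t=\theta+v\sigma,\qquad
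\Big(\frac ur\Big)_t=\sigma_x+\frac{u^2-w^2}{r^2},\qquad E_t=F_x,
\end{align}
where the energy flux $F$ satisfies
\begin{align}\label{e:FLower}
vF\ge\nu(r^2K)_x-r\theta u.
\end{align}
Let $Q(t)=\int_0^tF(0,s)\,ds$, the heat lost through the outer wall. By Lemma~\ref{L:Identities}, $0\le Q\le\En_0$.

\medskip\noindent\textbf{The weight.} Let $\lambda>0$ and $k=(1+\kappa^{-2})/2$, and define
\[
D=(k+1)\lambda+\frac ur+\frac E\lambda,\qquad
\Phi=I(t)-\frac{Q(t)}\lambda-\int_0^xD\,dx',\qquad\psi=e^{\Phi/\nu}.
\]
Put $\zeta=ru/\lambda$. Since $r\ge1$ and $E\ge u^2/2$,
\[
\frac{r^2D}\lambda\ge r^2+k+\zeta+\frac{\zeta^2}2.
\]
Now $k+\zeta+\zeta^2/2\ge0$, and
\[
\kappa\Big(k+\zeta+\frac{\zeta^2}2\Big)-(1+\zeta)=\frac\kappa2\Big(1+\zeta-\frac1\kappa\Big)^2\ge0.
\]
Using also $K\ge\kappa\theta\ge0$, we obtain
\begin{align}\label{e:Pointwise}
D\ge\lambda,\qquad\theta(1+\zeta)\le\frac{r^2KD}\lambda.
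\end{align}
In particular $\psi$ decreases in $x$, because $\nu\psi_x=-D\psi$.

\medskip\noindent\textbf{The weighted volume.} Let $N(t)=\int v\psi$. The definitions of $I$ and $Q$ cancel the terms at $x=0$ in $\Phi_t$, so \eqref{e:Three} gives
\[
\Phi_t=-\sigma-\frac F\lambda+Z,\qquad Z=\int_0^x\frac{w^2-u^2}{r^2}\,dx'.
\]
The stress $\sigma$ then drops out of the derivative of $v\psi$:
\[
\nu(v\psi)_t=\psi(\nu v_t+v\Phi_t)=\psi\Big(\theta-\frac{vF}\lambda+vZ\Big).
\]
We insert \eqref{e:FLower} and integrate by parts. There are no boundary terms, since $K=0$ on $\Gamma$. With \eqref{e:Pointwise} this yields
\begin{align}\label{e:Monotone}
\nu N'\le\int\psi\Big[\theta(1+\zeta)-\frac{r^2KD}\lambda\Big]+\int v\psi Z\le\int v\psi Z.
\end{align}

\medskip\noindent\textbf{The centrifugal term.} Let $W(t)=\int r^2\ell_x^2/v$. By Lemma~\ref{L:Identities}, $w^2\le yW$, so $Z\le W\int_0^xy\,dx'$. By Fubini's theorem and the monotonicity of $\psi$,
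\[
\int v\psi Z\le W\int_0^My(x')\int_{x'}^Mv\psi\,dx\,dx'\le VW\int y\psi.
\]
Since $D\ge\lambda$ and $y(0)=0$,
\[
\int y\psi\le-\frac\nu\lambda\int y\psi_x\le\frac\nu\lambda\int v\psi.
\]
Hence $\nu(\log N)'\le\nu VW/\lambda$. We have $N(0)\le V$, and $\nu\int_0^\infty W\le C\En_0$ by Lemma~\ref{L:Identities}. Therefore
\begin{align}\label{e:NUpper}
\nu\log N(t)\le\nu\log V+\frac{C\En_0}\lambda.
\end{align}

\medskip\noindent\textbf{Conclusion.} Fix $t$ and $\delta$ and let $\xi=m_\delta(t)>0$. Then
\[
N(t)\ge y(\xi,t)\psi(\xi,t),\qquad y(\xi,t)=\delta\Big(R-\frac\delta2\Big)\ge\frac{V\delta}{R-1}.
\]
Also $D\le C(\lambda+E/\lambda)$, so $\Phi(\xi,t)\ge I(t)-C(\lambda\xi+\En_0/\lambda)$. Comparing with \eqref{e:NUpper},
\[
I(t)\le C\Big(\lambda\xi+\frac{\En_0}\lambda\Big)+\nu\log\frac{R-1}\delta.
\]
This holds for every $\lambda>0$, and $\lambda=\sqrt{\En_0/\xi}$ gives \eqref{e:Wall}.
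\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Failure}]
Suppose that $(A)$ holds along a sequence $\nu\to0$. By \eqref{e:Data}, $M$ and $\En_0$ are bounded. So $\rho$, $\rho\bu$, and $p$ are bounded in $L^\infty([0,T];L^1(\Omega))$, and the convergence in $(A)$ extends to continuous test functions of compact support.

Let $\Gamma_\delta$ be the set of points of $\Omega$ within distance $\delta$ of $\Gamma$. The total mass converges to that of the Euler flow, and the mass of an open subset of $(0,T)\times\Omega$ is lower semicontinuous. Thus
\begin{align}\label{e:NoMass}
\limsup_{\nu\to0}\int_0^T\!\!\int_{\Gamma_\delta}\rho\le\int_0^T\!\!\int_{\Gamma_\delta}\ol\rho=O(\delta).
\end{align}
We integrate \eqref{e:Wall} in time, apply the Cauchy--Schwarz inequality, and let first $\nu\to0$ and then $\delta\to0$. The result is
\begin{align}\label{e:NoImpulse}
\limsup_{\nu\to0}\int_0^TI(t)\,dt\le0.
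\end{align}

On the other hand, with $\varphi=r-1/r$, the virial identity \eqref{e:Virial2} gives
\begin{align}\label{e:Averaged}
\begin{split}
2V\int_0^TI\,dt={}&\int_0^T\!\!\int_\Omega\varphi\rho u-T\int_\Omega\varphi\rho^0_\nu u^0_\nu\\
&+\int_0^T(T-t)\int_\Omega\big[2p+(1+r^{-2})\rho u^2+(1-r^{-2})\rho w^2\big].
\end{split}
\end{align}
By \eqref{e:NoMass} and the energy bound, $\limsup\int_0^T\int_{\Gamma_\delta}\rho|u|=O(\sqrt\delta)$. So the first term converges to its value for the Euler flow. The second does so by \eqref{e:Data}. In the third term the integrand is nonnegative, and inserting a compactly supported cutoff with values in $[0,1]$ can only decrease it. After doing this we use
\[
\rho u^2\ge2\rho u\,\ol u-\rho\,\ol u^2,\qquad\rho w^2\ge2\rho w\,\ol w-\rho\,\ol w^2,
\]
pass to the limit by $(A)$, and remove the cutoff. The lower limit of the right side of \eqref{e:Averaged} is therefore at least its value for the Euler flow. That flow satisfies the same virial identity with $\sigma=-\ol p$, so
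\[
\liminf_{\nu\to0}\int_0^TI(t)\,dt\ge\int_0^T(T-t)\,\ol p\big|_{r=R}\,dt>0.
\]
This contradicts \eqref{e:NoImpulse}.
\end{proof}

\section{Remarks}\label{S:Remarks}

\noindent Here is a heuristic explanation, which is not used in the proofs. Across a Prandtl layer the pressure is constant. If the temperature vanishes linearly at the wall, then $\rho=p/\theta$ is not integrable there, so the layer would have infinite mass. The divergence is only logarithmic, and one might expect only a logarithmic correction to Prandtl's theory. But $p=0$ on the wall, so the first identity in \eqref{e:Three} gives $\rho=\rho^0e^{I/\nu}$ at $r=R$. The logarithm is thus of order $1/\nu$, and the wall draws in gas at a rate of order one.

The weight $\psi$ is modeled on the Hopf--Cole transformation \cite{Ho}. The use of the time integral of the stress as an integrating factor for $v$ goes back to Kazhikhov and Shelukhin \cite{KS}, and it ordinarily leads to constants that are exponentially large in $1/\nu$. What we add is to put the potentials of mass and energy in the exponent as well. Heat conduction then absorbs the pressure, as in \eqref{e:Monotone}, and the estimate is uniform in $\nu$. No entropy inequality is used.

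Kato's criterion was extended to barotropic fluids by Sueur \cite{Su}, and further criteria were given by Bardos and Nguyen \cite{BN}. For heat-conducting fluids, Feireisl \cite{Fe} proved convergence under slip conditions, and conditional results at no-slip walls are in \cite{WZ} and \cite{FKM}. Bardos and Nguyen point out that a Neumann condition on the temperature seems essential if the thermal layer is not to interact with the viscous one. Our results show that for the homogeneous Dirichlet condition this interaction is of order one.

In the negative direction, Grenier and Nguyen \cite{GN} proved that Prandtl layers can be unstable in $L^\infty$, which does not rule out convergence in the energy norm. Bru\`e and De Lellis \cite{BD} obtained anomalous dissipation without boundaries by means of forces that depend on the viscosity. Bardos, Boutros, and Titi \cite{BBT} recently proved that a boundary causes anomalous dissipation of energy or of enstrophy in a hydrostatic model with only horizontal viscosity. We have not found in the literature an example of unforced strong solutions, with constant isotropic viscosity in a smooth bounded domain, that fail to converge to a smooth Euler flow.

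The scope of the result is limited in three ways. First, we need $K=0$ on the outer wall, and we make no claim when that wall is insulated or has a fixed positive temperature. Second, we need $K\ge\kappa\theta$, which would fail for a conductivity that vanishes at $\theta=0$, as the one given by kinetic theory does. The theorems concern the constant-coefficient model $(NS)$ and are not predictions about real gases near absolute zero. Third, we treat only symmetric flows, and we do not identify their limits.

\section{Energy decay, drag, and dissipation}\label{S:Decay}

\noindent Classical solutions to $(EE)$ conserve energy, and diffusion in a medium at rest needs a time of order $1/\nu$ to carry energy to the boundary. Solutions to $(NS)$ instead lose their energy in a time of order $\sqrt{M/\En_0}$, the time taken to cross the domain at the speed $\sqrt{\En_0/M}$.

\begin{theorem}\label{T:Decay}
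For every $\nu>0$ and all admissible data,
\begin{align}\label{e:Decay}
\int_0^\infty\En(t)\,dt\le\Lambda:=C\Big(\sqrt{M\En_0}+\nu\log\frac{V\max\rho^0}M\Big),
\end{align}
and consequently $\En(t)\le\Lambda/t$. If $w^0=0$ then $\En(t)\le CM/t^2$, whatever the viscosity and the initial energy.
\end{theorem}

\begin{proof}
Let $P=\sqrt{M\En_0}$, which we may assume to be positive. At all times $\int|u|\le\sqrt2P$, and \eqref{e:Wall} with $\delta=R-1$ gives
\begin{align}\label{e:IBound}
I(t)\le CP\quad\text{for all }t\ge0.
\end{align}
It follows from the virial identity \eqref{e:Virial1} that
\begin{align}\label{e:Almost}
\int_0^t\!\!\int(2\theta+u^2+w^2)\le CP+\int_0^t\sigma(M,s)\,ds.
\end{align}

It remains to bound the tension exerted by the inner wall. Fix $t$ and let $h=M/(1+P/\nu)$. Because $\int v=V$, there is a $\xi$ in $[M-h,M]$ with $v(\xi,t)\le V/h$. Since $\sigma\le\nu(\log v)_t$,
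\[
\int_0^t\sigma(\xi,s)\,ds\le\nu\log\frac{V\max\rho^0}h\le\nu\log\frac{V\max\rho^0}M+P.
\]
Next we integrate the second equation in \eqref{e:Three} over $[\xi,M]\times[0,t]$. By Lemma~\ref{L:Identities},
\[
\int_0^t\big(\sigma(M,s)-\sigma(\xi,s)\big)\,ds
\le2\sqrt2P+\int_0^t\!\!\int_\xi^Mw^2
\le2\sqrt2P+\frac{Ch\En_0}\nu\le CP,
\]
where we used $h\le\nu M/P$. These two bounds and \eqref{e:Almost} give \eqref{e:Decay}. As $\En$ is nonincreasing, $t\En(t)\le\Lambda$.

If $w^0=0$ then $w=0$ for all time, by \eqref{e:Swirl}. The solution at time $s$ is admissible as initial data. Applying \eqref{e:Virial2} and \eqref{e:IBound} from that time on gives
\[
Y(s):=\int_s^\infty\En(t)\,dt\le C\sqrt{M\En(s)}.
\]
That is, $Y^2\le-CMY'$, whence $Y(s)\le CM/s$. Finally, $s\En(2s)\le Y(s)$.
\end{proof}

\begin{cor}\label{C:Drag}
For every $\nu>0$, all admissible data, and every $t>0$,
\begin{align}
\Big|\mu\nu\int_0^t\big(\omega|_{r=1}-R^2\omega|_{r=R}\big)\,ds-\int_\Omega\rho^0\ell^0\Big|
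&\le R\sqrt{\frac{2M\Lambda}t},\label{e:Drag}\\
\nu\int_0^t\!\!\int_\Omega|\nabla\bu|^2\ge\nu\int_0^t\!\!\int_\Omega\omega^2
&\ge\frac1{2\mu R^2}\int_\Omega\rho^0(\ell^0)^2-\frac\Lambda{\mu t}.\label{e:Dissipation}
\end{align}
\end{cor}

\begin{proof}
Theorem~\ref{T:Decay} gives $\int\ell^2(t)\le2R^2\Lambda/t$, and so $|\int\ell(t)|\le R\sqrt{2M\Lambda/t}$. Now integrate the two identities in \eqref{e:Swirl} in time, and recall that $\int_\Omega|\nabla\bu|^2=\int_\Omega(\omega^2+(\dv\bu)^2)$ when $\bu=0$ on $\Gamma$.
\end{proof}

Fix any admissible data with $w^0\not\equiv0$. Then $\Lambda$ is bounded for $\nu\le1$. By \eqref{e:Dissipation} there is a time, independent of $\nu\le1$, by which the viscous dissipation exceeds a fixed positive amount. The bound concerns the vorticity alone, so it is distinct from the dissipation by compression that occurs in shocks. By \eqref{e:Drag}, friction on the walls removes all but an arbitrarily small part of the initial angular momentum, again in a time independent of $\nu\le1$.

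\section{Steady vortices}\label{S:Vortex}

\noindent A \emph{steady vortex} is a smooth time-independent solution to $(EE)$ with $\ol\rho,\ol\theta>0$ on $\ol\Omega$ and
\[
\ol u=0,\qquad\ol w\not\equiv0,\qquad\partial_r\ol p=\frac{\ol\rho\,\ol w^2}r.
\]
One can prescribe $\ol\rho>0$, $\ol w$, and $\ol p|_{r=1}>0$ freely. For an incompressible fluid, such flows are the standard example in which the vanishing viscosity limit does hold \cite{Ma,FLMT}. There the limiting vorticity has a part carried by the boundary, and this is the example from which \cite{Ke} starts. For $(NS)$ the limit fails, and the limiting \emph{density} has a part carried by the boundary.

\begin{theorem}\label{T:Mass}
Suppose that \eqref{e:Data} holds for a steady vortex and that the densities $\rho^0_\nu$ are uniformly bounded. There exist positive constants $T_*$, $m_*$, $\eps$, and $\nu_0$ such that, for all $\nu\le\nu_0$ and all $t\ge T_*$,
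\[
\int_{\{R-e^{-\eps/\nu}<r<R\}}\rho(t)\ge m_*.
\]
\end{theorem}

\begin{proof}
In this proof $C$ may depend on the family of data, but not on $\nu\le1$ or $t$. For small $\nu$ the quantities $M$, $\En_0$, and $\Lambda$ are bounded by such a constant.

We first show that the rotation persists for a short time. Choose $\chi$ in $C_c^\infty(1,R)$ with $\int_\Omega\ol\rho\,r\ol w\,\chi=3$, and let $L(t)=\int\ell\,\chi(r)$. By \eqref{e:Data}, $L(0)\ge2$ for small $\nu$. By Lemma~\ref{L:Lagrangian} and an integration by parts,
\[
L'=-\int\ell u\,\chi'(r)+\mu\nu\int\frac{(r^2\chi)'}r\,\ell_x,
\]
where the primes inside the integrals denote derivatives in $r$. Since $\int|\ell_x|\le\sqrt{VW}$, Lemma~\ref{L:Identities} gives
\[
|L(t)-L(0)|\le C(t+\sqrt{\nu t}).
\]
So $L\ge1$ on an interval $[0,t_0]$ that does not depend on $\nu$. As $\chi$ vanishes near $r=1$, we have $L^2\le C\int(1-r^{-2})w^2$. Hence there is an $\alpha>0$ such that
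\begin{align}\label{e:Persist}
\int_0^{t_0}\!\!\int(1-r^{-2})w^2\ge\alpha\quad\text{for all small }\nu.
\end{align}

For $t\ge t_0$, the virial identity \eqref{e:Virial2} and Theorem~\ref{T:Decay} now give
\[
2VI(t)\ge\alpha-\frac C{\sqrt t}-\Big|\int_\Omega\Big(r-\frac1r\Big)\rho^0_\nu u^0_\nu\Big|.
\]
The last term tends to zero with $\nu$, because $\ol u=0$. So there are $T_*$ and $\nu_0$ for which $I(t)\ge2\eps$ whenever $t\ge T_*$ and $\nu\le\nu_0$, where $\eps=\alpha/(8V)$. Decreasing $\nu_0$ if necessary, we may take $\delta=e^{-\eps/\nu}$ in \eqref{e:Wall} and assume that $\nu\log(R-1)\le\eps/2$. Then $C\sqrt{m_\delta(t)}\ge\eps/2$.
\end{proof}

Thus, for $t\ge T_*$, every weak$^*$ limit of $\rho(t)$ as a measure on $\ol\Omega$ contains a positive multiple of arc length on the outer circle. We also see from \eqref{e:Persist} that $\int_0^\infty\En\,dt$ stays away from zero as $\nu\to0$. For these flows, then, the bound \eqref{e:Decay} has the correct order in $\nu$.

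\section{Some technical lemmas}\label{S:Lemmas}

\noindent By a strong solution on $[0,T]$ we mean a symmetric solution for which, in the mass coordinate, $v>0$, $\theta\ge0$, and
\[
v\in C([0,T];H^1),\qquad
u,w,\theta\in C([0,T];H^1_0)\cap L^2([0,T];H^2)\cap H^1([0,T];L^2).
\]
In this class $\sigma$ and $F$ lie in $L^2([0,T];H^1)$, which justifies the traces and the integrations by parts in this paper. The first two lemmas hold on any interval on which a strong solution exists.

\begin{lemma}\label{L:Lagrangian}
In the variables $(x,t)$ we have $r_x=-v/r$, $r_t=-u$, $\omega=-\ell_x/v$, and
\begin{align}
v_t&=(ru)_x,\qquad u_t=r\sigma_x-\frac{w^2}r,\label{e:Radial}\\
\ell_t&=\mu\nu r^2\Big(\frac{\ell_x}v\Big)_x=\mu\nu\Big(\frac{r^2\ell_x}v+2\ell\Big)_x,\label{e:Ell}\\
E_t&=F_x,\qquad F=\frac{\nu r^2K_x}v-rpu-\nu G,\label{e:Flux}
\end{align}
where $G=(1-2\mu)u^2-\mu w^2$. Moreover, \eqref{e:Three} and \eqref{e:FLower} hold.
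\end{lemma}

\begin{proof}
The time derivative at fixed $x$ is the material derivative, and $\partial_r=-(r/v)\partial_x$. Conservation of mass reads $v_t=v\dv\bu=(ru)_x$. Since
\[
\dv S=\partial_r(\dv\bu)\,\mathbf e_r+\mu\,\partial_r\omega\,\mathbf e_\phi,
\]
the two components of the momentum equation are
\[
-\rho\Big(u_t+\frac{w^2}r\Big)=\partial_r\sigma,\qquad\rho\ell_t=\mu\nu r\,\partial_r\omega.
\]
With $(r^2)_x=-2v$, this gives \eqref{e:Radial} and \eqref{e:Ell}. We have
\[
S_{rr}=-\partial_ru-(1-2\mu)\frac ur,\qquad S_{r\phi}=\mu\Big(\partial_rw-\frac wr\Big),
\]
so $r(S\bu+\kappa\nabla\theta)\cdot\mathbf e_r=r\partial_rK+G$. This gives \eqref{e:Flux}.

The first identity in \eqref{e:Three} is the definition of $\sigma$, and the second follows from \eqref{e:Radial} and $r_t=-u$. Finally,
\[
vF=\nu(r^2K)_x-r\theta u+\nu v(2K-G),
\]
and $2K-G=2(\kappa\theta+\mu u^2+\mu w^2)\ge0$.
\end{proof}

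\begin{lemma}\label{L:Identities}
The energy $\En$ is nonincreasing and $0\le Q\le\En_0$. With $W=\int r^2\ell_x^2/v=\int_\Omega r^2\omega^2$,
\begin{align}\label{e:Swirl}
\frac d{dt}\int\ell=\mu\nu\big(R^2\omega|_{r=R}-\omega|_{r=1}\big),\qquad
\frac12\frac d{dt}\int\ell^2=-\mu\nu W,
\end{align}
and
\[
w^2\le yW\le VW,\qquad\nu\int_0^tW\,ds\le\frac{R^2\En_0}\mu.
\]
Furthermore,
\begin{align}
\int_0^t\!\!\int(2\theta+u^2+w^2)&=R^2I(t)+\int_0^t\sigma(M,s)\,ds-\Big[\int ru\Big]_0^t,\label{e:Virial1}
\end{align}
and
\begin{align}
2VI(t)=\Big[\int\Big(r-\frac1r\Big)u\Big]_0^t
+\int_0^t\!\!\int\big[2\theta+(1+r^{-2})u^2+(1-r^{-2})w^2\big].\label{e:Virial2}
\end{align}
The last two identities also hold, with $\sigma=-p$, for symmetric $C^1$ solutions to $(EE)$ of positive density.
\end{lemma}

\begin{proof}
At both endpoints $F=\kappa\nu r^2\theta_x/v$. As $\theta$ is nonnegative and vanishes there, $F(0,t)\ge0\ge F(M,t)$. The statements about $\En$ and $Q$ follow from $\En'=F(M,t)-F(0,t)$.

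Integrating \eqref{e:Ell} against $1$ and against $\ell$ gives \eqref{e:Swirl}, and the bound on $\int_0^tW$ follows because $\int(\ell^0)^2\le2R^2\En_0$. Since $\ell(0,t)=0$ and $r\ge1$,
\[
w^2\le\ell^2\le\int_0^xv\,dx'\int_0^x\frac{\ell_x^2}v\,dx'\le yW.
\]

By \eqref{e:Radial}, $(ru)_t=r^2\sigma_x-u^2-w^2$. Also $\int v\sigma=\nu\int v_t-\int\theta=-\int\theta$. Hence
\[
\frac d{dt}\int ru=\sigma(M,t)-R^2\sigma(0,t)-\int(2\theta+u^2+w^2),
\]
which gives \eqref{e:Virial1}. By \eqref{e:Three},
\[
\frac d{dt}\int\frac ur=\sigma(M,t)-\sigma(0,t)+\int\frac{u^2-w^2}{r^2}.
\]
Subtracting this from the previous identity gives \eqref{e:Virial2}. This last computation uses only \eqref{e:Radial} and the condition $u=0$ on $\Gamma$, so it applies to $(EE)$ as well.
\end{proof}

The proof of the next lemma follows the method of \cite{KS} and \cite{AKM}. We give the estimates because the entropy bound normally used in that method is not available when $\theta=0$ on $\Gamma$.

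\begin{lemma}\label{L:Existence}
For every $\nu>0$ and all admissible data, $(NS)$ has a unique strong solution, and it exists for all $t\ge0$.
\end{lemma}

\begin{proof}
In the mass coordinate, $u$, $w$, and $\theta$ solve uniformly parabolic equations in one space variable with homogeneous Dirichlet conditions, coupled to $v_t=(ru)_x$. The usual contraction argument gives a unique local solution, for a time that depends only on $\min v$ and on the $H^1$ norms of the data. The temperature satisfies
\begin{align}\label{e:Theta}
c_v\theta_t-\kappa\nu\Big(\frac{r^2\theta_x}v\Big)_x+\frac{v_t}v\,\theta=\nu v\,S:\nabla\bu\ge0,
\end{align}
with $v_t/v$ in $L^2_tL^\infty_x$, and testing against its negative part shows that $\theta\ge0$. It is therefore enough to bound $1/v$ and the $H^1$ norms on any bounded interval of existence $[0,T)$. In this proof $c$ and $C$ may depend on $\nu$, $T$, and the data.

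\medskip\noindent\textbf{Specific volume.} Let $J(x,t)=-\int_0^t\sigma(x,s)\,ds$. By \eqref{e:Virial2} and the energy bound, $J(0,t)=I(t)$ is bounded. The second equation in \eqref{e:Three} then shows that $|J|\le C$ everywhere. The first equation says that $\nu(e^{J/\nu}v)_t=e^{J/\nu}\theta$. Writing $X(t)=\norm{E(t)}_{L^\infty}$, we conclude that
\begin{align}\label{e:vBounds}
c\le v(x,t)\le C+C\int_0^tX\,ds.
\end{align}

\medskip\noindent\textbf{Energy density.} Let
\[
H_1=\int\frac{u^2u_x^2+w^2w_x^2}v,\qquad H=H_1+\int\frac{\theta_x^2}v,
\]
so that $\int E_x^2/v\le CH$. We multiply \eqref{e:Flux} by $E$ and use
\[
K_xE_x\ge\frac{\kappa c_v}2\theta_x^2-C(u^2u_x^2+w^2w_x^2),\qquad
\int v(p^2u^2+G^2)\le CX^2.
\]
The second inequality holds because $v\ge c$, $\int u^2\le2\En_0$, and $\int v=V$. This gives
\[
\frac d{dt}\int E^2+cH\le CH_1+CX^2.
\]
Next, from \eqref{e:Radial} and \eqref{e:Ell},
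\begin{align*}
\frac14\frac d{dt}\int u^4&=-\int\Big(\frac{\nu ru_x}v-\frac{\nu u}r-p\Big)\Big(3ru^2u_x-\frac{vu^3}r\Big)-\int\frac{u^3w^2}r,\\
\frac14\frac d{dt}\int\ell^4&=-3\mu\nu\int\frac{r^2\ell^2\ell_x^2}v.
\end{align*}
We have $w^2w_x^2/v\le2\ell^2\ell_x^2/v+2vw^4$. Each of $\int vE^2$, $\int\theta^2u^2/v$, and $\int E^{5/2}$ is at most $C(1+X^2)$, so Young's inequality gives
\[
\frac d{dt}\int(u^4+\ell^4)+cH_1\le C(1+X^2).
\]
Combining the two differential inequalities,
\begin{align}\label{e:HBound}
\int E^2(t)+\int_0^tH\,ds\le C+C\int_0^tX^2\,ds.
\end{align}
Since $E$ vanishes at the endpoints,
\[
X^2\le2\int E|E_x|\le C(\norm v_{L^\infty}XH)^{1/2}.
\]
Thus $X^2\le\eta H+C_\eta\norm v_{L^\infty}^2$ for every $\eta>0$. Taking $\eta$ small and using \eqref{e:HBound} and \eqref{e:vBounds},
\[
\int_0^tX^2\,ds\le C+C\int_0^t\!\!\int_0^sX^2\,ds'\,ds.
\]
By Gronwall's inequality, $\int_0^T X^2\,dt\le C$. Hence $v\le C$, $\int E^2\le C$, and $\int_0^T\norm{\theta_x}_{L^2}^2\,dt\le C$.

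\medskip\noindent\textbf{Derivatives.} By \eqref{e:Three}, the function $g=\nu v_x/v-u/r$ satisfies
\[
g_t+\frac p\nu\,g=\frac{\theta_x}v-\frac{pu}{\nu r}+\frac{w^2-u^2}{r^2}.
\]
The $L^2$ norm of the right side is at most $C(\norm{\theta_x}_{L^2}+X)$, and $p\ge0$. So $g$, and with it $v_x$, is bounded in $L^2$.

Each of $f=u,w,\theta$ solves an equation $f_t-af_{xx}=h$ with $c\le a\le C$. Multiplying by $-f_{xx}$,
\[
\frac d{dt}\norm{f_x}_{L^2}^2+c\norm{f_{xx}}_{L^2}^2\le C\norm h_{L^2}^2.
\]
Also $\norm{f_x}_{L^\infty}^2\le2\norm{f_x}_{L^2}\norm{f_{xx}}_{L^2}$, because $f_x$ vanishes somewhere. For $f=u,w$,
\[
|h|\le C(1+|v_x|)(1+X+|u_x|+|w_x|)+C|\theta_x|,
\]
and Gronwall's inequality bounds $u$ and $w$ in $L^\infty_tH^1_x\cap L^2_tH^2_x$. For $f=\theta$, \eqref{e:Theta} gives
\[
|h|\le C(1+|v_x|)|\theta_x|+C(1+E^2+u_x^2+w_x^2).
\]
The second term is now bounded in $L^2_tL^2_x$, and the same argument bounds $\theta$ in $L^\infty_tH^1_x\cap L^2_tH^2_x$.
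\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} S.~N. Antontsev, A.~V. Kazhikhov, and V.~N. Monakhov, \emph{Boundary Value Problems in Mechanics of Nonhomogeneous Fluids}, North-Holland, 1990.

\bibitem{BBT} C.~Bardos, D.~W. Boutros, and E.~S. Titi, Anomalous dissipation in a boundary-driven incompressible fluid, arXiv:2612.20071.

\bibitem{BN} C.~Bardos and T.~T. Nguyen, Remarks on the inviscid limit for the compressible flows, arXiv:1410.4952.

\bibitem{BD} E.~Bru\`e and C.~De Lellis, Anomalous dissipation for the forced 3D Navier--Stokes equations, \emph{Comm. Math. Phys.} 400 (2023).

\bibitem{CK} Y.~Cho and H.~Kim, Existence results for viscous polytropic fluids with vacuum, \emph{J. Differential Equations} 228 (2006).

\bibitem{Fe} E.~Feireisl, Vanishing dissipation limit for the Navier--Stokes--Fourier system, arXiv:1506.02251.

\bibitem{FKM} E.~Feireisl, C.~Klingenberg, and S.~Markfelder, Euler system with a polytropic equation of state as a vanishing viscosity limit, arXiv:2109.11294.

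\bibitem{GN} E.~Grenier and T.~T. Nguyen, $L^\infty$ instability of Prandtl layers, \emph{Ann. PDE} 5 (2019).

\bibitem{Ho} E.~Hopf, The partial differential equation $u_t+uu_x=\mu u_{xx}$, \emph{Comm. Pure Appl. Math.} 3 (1950).

\bibitem{Ka} T.~Kato, Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary, in \emph{Seminar on Nonlinear Partial Differential Equations}, Springer, 1984.

\bibitem{KS} A.~V. Kazhikhov and V.~V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977).

\bibitem{Ke} J.~P. Kelliher, Vanishing viscosity and the accumulation of vorticity on the boundary, \emph{Commun. Math. Sci.} 6 (2008).

\bibitem{FLMT} M.~C. Lopes Filho, A.~L. Mazzucato, H.~J. Nussenzveig Lopes, and M.~Taylor, Vanishing viscosity limits and boundary layers for circularly symmetric 2D flows, \emph{Bull. Braz. Math. Soc.} 39 (2008).

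\bibitem{Ma} S.~Matsui, Example of zero viscosity limit for two dimensional nonstationary Navier--Stokes flows with boundary, \emph{Japan J. Indust. Appl. Math.} 11 (1994).

\bibitem{Su} F.~Sueur, On the inviscid limit for the compressible Navier--Stokes system in an impermeable bounded domain, \emph{J. Math. Fluid Mech.} 16 (2014).

\bibitem{WZ} Y.-G. Wang and S.-Y. Zhu, On the vanishing dissipation limit for the full Navier--Stokes--Fourier system with non-slip condition, \emph{J. Math. Fluid Mech.} 20 (2018).

\end{thebibliography}

\end{document}
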